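\documentclass[journal]{IEEEtran}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eftwo}{\mathbb{F}_2}
\newcommand{\eftwom}{\mathbb{F}_{2^m}}
\newcommand{\bch}{\mathrm{BCH}}

\title{A Short Proof That the Generating Idempotent of Some Binary BCH
Codes Has Minimum Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shany and Berman showed that in the binary BCH code of length $2^m-1$
and designed distance $2^{m-2}+1$, the generating idempotent has weight
equal to the Bose distance. This settled a conjecture of Ding, Du and
Zhou.

We give a much shorter proof of their theorem. The coordinates of the
idempotent are the values of a polynomial $P$, and we expand $P$ twice:
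by the first bit of its exponents, and by the last. The two expansions
and Euclid's algorithm show that $P$ divides $X^{2^m-1}+1$, from which
the weight can be read off.
\end{abstract}

\section{Introduction}
The BCH bound gives a lower bound on the minimum distance of every BCH
code, but deciding whether it is attained is usually difficult; see the
survey \cite{DingLi24}. This paper concerns a family in which it is
attained by a canonical codeword, the generating idempotent. Our aim is
to give a simple reason for this.

Put $n:=2^m-1$, and fix a primitive element $\alpha$ of the finite
field $\eftwom$. For odd $d$ with $3\leq d\leq n$, we write $\bch(m,d)$
for the binary cyclic code of length $n$ whose zeros are the conjugates
over $\eftwo$ of $\alpha,\alpha^2,\ldots,\alpha^{d-1}$. Several values
of the designed distance $d$ may give the same code, and the greatest
of them is its {\bf Bose distance} $d_B$. By the BCH bound, every
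nonzero codeword has Hamming weight at least $d_B$.

Ding, Du and Zhou \cite{DDZ15} computed $d_B$ for $\bch(m,2^{m-2}+1)$.
They showed that it is the true minimum distance when $m$ is even,
conjectured the same for odd $m$, and proposed the generating
idempotent as a witness. Shany and Berman confirmed this by proving the
following theorem.

\begin{theorem}[Shany and Berman \cite{SB25}]\label{thm:main}
Let $m\geq 4$, and let $w$ be the weight of the generating idempotent
of $\bch(m,2^{m-2}+1)$. Then
$$
w=d_B=\begin{cases}
(2^m+1)/3 & \text{for odd $m$},\\
(2^m-1)/3 & \text{for even $m$}.
\end{cases}
$$
\end{theorem}

The proof in \cite{SB25}, which is the only earlier one we know of,
counts the roots of a ``cyclic fibbinary polynomial.'' A nonlinear
identity, proved by induction, is used to factor this polynomial. A
second induction, on a longer identity, finds the splitting field of
one of the factors. That factor is then discarded by intersecting two
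finite fields, the root $1$ is handled separately through the parity of
the Fibonacci numbers, and the BCH bound supplies the reverse
inequality.

The proof below needs none of these steps. It is self-contained, apart
from the textbook description of the generating idempotent, and it also
yields the value of $d_B$.

\subsection{Proof technique}
We work with the polynomial $P$ whose roots are the positions where the
idempotent is $0$. In \cite{SB25}, the roots of $P+1$ are counted
instead. The advantage of $P$ is that it has no unwanted factor to
remove. There are three steps:

\begin{itemize}
\item The coordinates of the idempotent are the values of $P$ on
$\eftwom^*$, and $\deg(P)=n-d_B$.

\item Two expansions of $P$ give $P^2+P=(X^{2^m}+X)f^4$, where $f$ is a
fibbinary polynomial.

\item By Euclid's algorithm, $P$ is coprime to $f$. So $P$ divides
$X^n+1$, and exactly $n-d_B$ coordinates of the idempotent are $0$.
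\end{itemize}

The first step follows \cite{SB25}. The fibbinary polynomials, their
recursion \eqref{eq:rec}, and the expansion \eqref{eq:lsb} are also
taken from there, and are proved again here. The same recursion arises
in counting roots of projective polynomials \cite{MS19}. It is known
that a codeword attains the BCH bound when its Mattson--Solomon
polynomial (here, $P$) divides $X^n+1$; see \cite{BBS} and
\cite[Sec.~2]{Zheng26}, and see \cite{AS94} for a related treatment of
idempotents by locator polynomials. Our contribution is the direct
proof of this divisibility in the last two steps.

\subsection{Paper outline}
Section \ref{sec:prelim} fixes notation. The three steps are carried
out in Section \ref{sec:proof}, and Section \ref{sec:conc} explains
which of them extend to other designed distances.

\section{Preliminaries}\label{sec:prelim}

\subsection{Binary representations}
We identify an integer in $\{0,\ldots,2^k-1\}$ with its string of $k$
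binary digits. Two bits are {\bf cyclically adjacent} if they are
neighbors in the string, or if they are the most significant bit (MSB)
and the least significant bit (LSB). For $k=m$, doubling modulo $n$
rotates the strings in $\{1,\ldots,n\}$, and $j\mapsto n-j$ complements
all bits.

\subsection{The generating idempotent and the Bose distance}
Let $C$ be a binary cyclic code of length $n$. The elements of
$\eftwom^*$ that are not zeros of $C$ are its {\bf non-zeros}. The
{\bf generating idempotent} $e(X)=\sum_{t=0}^{n-1}e_tX^t$ of $C$ is the
codeword that takes the value $0$ at the zeros and $1$ at the non-zeros
\cite[Ch.~8]{MS}. As $n$ is odd, Fourier inversion reads
\begin{equation}\label{eq:inv}
e_t=\sum_{j=1}^{n}e(\alpha^j)\,\alpha^{-jt}.
\end{equation}

For $C=\bch(m,d)$, raising the designed distance to $d'$ leaves the
code unchanged iff $\alpha,\ldots,\alpha^{d'-1}$ are already zeros.
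Thus $d_B$ is the least $j\geq 1$ for which $\alpha^j$ is a non-zero.
(This $j$ is odd, because $\alpha^i$ and $\alpha^{2i}$ are conjugate.)

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
In this section, $m\geq 4$, $C:=\bch(m,2^{m-2}+1)$, and $e$ is the
generating idempotent of $C$. All polynomials are over $\eftwo$, so
that $g(X^2)=g(X)^2$ for each of them.

\subsection{Writing the idempotent as the values of a polynomial}

\begin{definition}
{\rm
Let $S$ be the set of $m$-bit integers with no two cyclically adjacent
ones (including $0$), and put $P:=\sum_{i\in S}X^i$. For $k\geq 0$, let
$F_k$ be the set of $k$-bit integers with no two adjacent ones. The
$k$-th {\bf fibbinary polynomial} is $f_k:=\sum_{i\in F_k}X^i$; in
particular, $f_0=1$.
}
\end{definition}

\begin{proposition}\label{prop:values}
We have $e_t=P(\alpha^t)$ for all $t$, and
$$
d_B=n-\deg(P)=\frac{2^m-(-1)^m}{3}.
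$$
\end{proposition}

\begin{proof}
Let $j\in\{1,\ldots,n\}$. Then $\alpha^j$ is a zero of $C$ iff some
rotation of $j$ is at most $2^{m-2}$. Since $2^{m-2}$ is a rotation of
$1$, this holds iff some rotation of $j$ is less than $2^{m-2}$, that
is, begins with $00$. So $\alpha^j$ is a non-zero iff $j$ has no two
cyclically adjacent $0$-bits, that is, iff $n-j\in S$. Therefore
$d_B=n-\max S=n-\deg(P)$, and \eqref{eq:inv} gives
$e_t=\sum_{i\in S}\alpha^{it}=P(\alpha^t)$.

Choosing bits greedily from the MSB, we find that $\max S$ is
$1010\cdots10$ for even $m$ and $1010\cdots100$ for odd $m$. The
complementary strings are $(2^m-1)/3$ and $(2^m+1)/3$, respectively.
\end{proof}

\subsection{Two expansions of $P$, and a divisibility}

\begin{proposition}\label{prop:div}
The polynomial $P$ divides $X^n+1$.
\end{proposition}

\begin{proof}
Consider any one bit of an element of $S$. If it is $0$, the other
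$m-1$ bits, read around the cycle, form an arbitrary element of
$F_{m-1}$. If it is $1$, its two cyclic neighbors are $0$, and the
other $m-3$ bits form an arbitrary element of $F_{m-3}$. Taking this
bit to be the MSB, and then the LSB, we get
\begin{align}
P&=f_{m-1}+X^{2^{m-1}}f_{m-3}^2,\label{eq:msb}\\
P&=f_{m-1}^2+Xf_{m-3}^4.\label{eq:lsb}
\end{align}
Square \eqref{eq:msb} and add \eqref{eq:lsb}:
\begin{equation}\label{eq:key}
P(P+1)=(X^n+1)\,Xf_{m-3}^4.
\end{equation}
It remains to show that $P$ is coprime to $Xf_{m-3}^4$. It is coprime
to $X$, as $P(0)=1$. Sorting the elements of $F_k$ by their MSB gives
\begin{equation}\label{eq:rec}
f_k=f_{k-1}+X^{2^{k-1}}f_{k-2}\qquad(k\geq 2).
\end{equation}
Every $f_k$ has constant term $1$, so \eqref{eq:rec} implies that
$\gcd(f_k,f_{k-1})=\gcd(f_{k-1},f_{k-2})$. Using \eqref{eq:msb}, then
\eqref{eq:rec} with $k=m-1$, and then this last equality repeatedly, we
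obtain
\begin{align*}
\gcd(P,f_{m-3})&=\gcd(f_{m-1},f_{m-3})\\
&=\gcd(f_{m-2},f_{m-3})\\
&=\cdots=\gcd(f_1,f_0)=1.\qedhere
\end{align*}
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $X^n+1=\prod_{t=0}^{n-1}(X+\alpha^t)$, Proposition \ref{prop:div}
shows that $P(\alpha^t)=0$ for exactly $\deg(P)$ values of
$t\in\{0,\ldots,n-1\}$. By Proposition \ref{prop:values},
$$
w=n-\deg(P)=d_B=\frac{2^m-(-1)^m}{3}.\qedhere
$$
\end{proof}

\section{Concluding remarks and open questions}\label{sec:conc}
Only the coprimality in the above proof is special to the designed
distance $2^{m-2}+1$. To see this, take any code $\bch(m,d)$, and let
$P$ be the sum of the $X^i$, $0\leq i<n$, for which $\alpha^{-i}$ is a
non-zero. As before, $e_t=P(\alpha^t)$, $P(0)=1$, and
$\deg(P)=n-d_B$. Since $P$ maps $\eftwom$ into $\eftwo$, we may write
$P^2+P=(X^{2^m}+X)H$ with $\deg(H)<2^m$. Differentiation gives
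$P'=H+(X^{2^m}+X)H'$, and comparing degrees forces $H'=0$. Hence
\begin{equation}\label{eq:general}
P(P+1)=(X^{2^m}+X)P',
\end{equation}
of which \eqref{eq:key} is a special case. We do not claim
\eqref{eq:general} as new: relations between a Mattson--Solomon
polynomial and its derivative go back to Kerdock, MacWilliams and
Odlyzko \cite{KMO74}.

By \eqref{eq:general}, a root of $P$ of multiplicity $\mu$ has
multiplicity $\mu-1$ in $P'$ if it lies in $\eftwom$, and multiplicity
$\mu$ otherwise. So $P$ has $\deg(P)-\deg\gcd(P,P')$ distinct roots in
$\eftwom^*$, and the generating idempotent has weight
$$
w=d_B+\deg\gcd(P,P').
$$
In particular, $w=d_B$ exactly when $P$ is separable. For the designed
distances $2^{m-1}-2^{m-j}+1$, $j\geq 3$, proposed for study in
\cite{SB25}, finding $w$ thus amounts to finding the degree of one
greatest common divisor. It is natural to ask for a description of all
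pairs $(m,d)$ for which $P$ is separable.

\begin{thebibliography}{9}

\bibitem{DingLi24}
C.~Ding and C.~Li, ``BCH cyclic codes,'' \emph{Discrete Math.},
vol.~347, 2024.

\bibitem{DDZ15}
C.~Ding, X.~Du, and Z.~Zhou, ``The Bose and minimum distance of a class
of BCH codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5,
pp.~2351--2356, 2015.

\bibitem{SB25}
Y.~Shany and A.~Berman, ``The generating idempotent is a minimum-weight
codeword for some binary BCH codes,'' \emph{IEEE Trans. Inf. Theory},
2025; arXiv:2408.08218.

\bibitem{MS19}
G.~McGuire and J.~Sheekey, ``A characterization of the number of roots
of linearized and projective polynomials in the field of
coefficients,'' \emph{Finite Fields Appl.}, vol.~57, 2019;
arXiv:1806.05853.

\bibitem{BBS}
J.~J.~Bernal, D.~H.~Bueno-Carre\~no, and J.~J.~Sim\'on, ``Cyclic and
BCH codes whose minimum distance equals their maximum BCH bound,''
arXiv:2402.03965.

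\bibitem{Zheng26}
R.~Zheng, ``Exact minimum distances of primitive narrow-sense BCH
codes: At and beyond the Bose distance,'' arXiv:2611.33613, 2026.

\bibitem{AS94}
D.~Augot and N.~Sendrier, ``Idempotents and the BCH bound,'' \emph{IEEE
Trans. Inf. Theory}, vol.~40, no.~1, pp.~204--207, 1994.

\bibitem{MS}
F.~J.~MacWilliams and N.~J.~A.~Sloane, \emph{The Theory of
Error-Correcting Codes}. North-Holland, 1977.

\bibitem{KMO74}
A.~M.~Kerdock, F.~J.~MacWilliams, and A.~M.~Odlyzko, ``A new theorem
about the Mattson--Solomon polynomial and some applications,''
\emph{IEEE Trans. Inf. Theory}, vol.~20, no.~1, pp.~85--89, 1974.

\end{thebibliography}

\end{document}
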